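\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\title[Complete caps from plane arcs]{A short proof of an inductive construction of complete caps in $PG(N,q)$, $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Math. Subj. Class.}: 51E22}

\begin{document}

\begin{abstract}
Davydov, Giulietti, Marcugini and Pambianco proved that, for even $q>8$, a complete $k$-arc of $PG(2,q)$ with $k<q-5$ gives rise to a complete cap of explicit size in $PG(N,q)$ for every $N\ge 4$. A short self-contained proof is given. It yields exactly the same sizes, and it needs only $q\ge 8$ and $k<q$. A direct sum decomposition reduces the covering problem in higher dimension to a statement about three vectors of the plane.
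\end{abstract}

\maketitle

\section{Introduction}

A set of points of the projective space $PG(N,q)$, or of the affine space $AG(N,q)$, is a \emph{cap} if every line meets it in at most two points. An \emph{$n$-cap} has $n$ points, and plane caps are called \emph{arcs}. A set \emph{covers} its own points and all points on its secants. A cap is \emph{complete} if it covers the whole space, that is, if it is maximal under inclusion.

Little is known about which sizes complete caps can have, and in particular about the least size $t_2(N,q)$ of a complete cap of $PG(N,q)$; see the survey \cite{HS}. The question also arises in coding theory. Apart from a few exceptions, the points of a complete cap are the columns of a parity check matrix of a code with minimum distance $4$ and covering radius $2$.

For $q$ even, Davydov, Giulietti, Marcugini and Pambianco \cite{DGMP} showed how to pass from complete plane arcs to complete caps in every dimension $N\ge4$. Their main result \cite[Theorem 1.1]{DGMP} is the case $q>8$, $k<q-5$ of the following theorem, of which this note gives a simpler proof.

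\begin{theorem}\label{main}
Let $q\ge 8$ be even, and suppose that $PG(2,q)$ contains a complete $k$-arc with $k<q$. Then for every $N\ge4$ the space $PG(N,q)$ contains a complete $n$-cap, where
\[
n=\begin{cases}
(k+3)q^{\frac{N-2}{2}}+3\sum\limits_{i=1}^{(N-4)/2}q^i-N+3, & N \text{ even},\\[3mm]
2q^{\frac{N-1}{2}}+(k+3)q^{\frac{N-3}{2}}+3\sum\limits_{i=1}^{(N-5)/2}q^i-N+4, & N \text{ odd}.
\end{cases}
\]
\end{theorem}

Constructions of this kind go back to Segre's complete $(3q+2)$-cap of $PG(3,q)$ \cite{Se}. Pambianco and Storme \cite{PS} extended it by means of products of parabolas, and obtained
\[
t_2(N,q)\le \begin{cases}
q^{\frac N2}+3(q^{\frac{N-2}{2}}+\dots+q)+2, & N\text{ even},\\[1mm]
3(q^{\frac{N-1}{2}}+\dots+q)+2, & N\text{ odd}.
\end{cases}
\]
For $q\ge32$, Giulietti \cite{Gi} lowered the leading coefficients $1$ and $3$ to $\frac12$ and $\frac52$. Theorem \ref{main} replaces them by $\frac kq$ and $2+\frac kq$. Smaller caps were later found by other methods for $N$ even and $q$ a square \cite{BGMP}, and for $N\equiv1\pmod 4$ \cite{CCMP}.

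The proof in \cite{DGMP} multiplies the arc by a product $\cP^s$ of parabolas, and adds a recursively defined cap $K^{(2s+1)}_{m_1,m_2}$, with one point removed, at infinity. The hard part is to show that the latter set is a cap and to find the points it covers. This takes up the Appendix of that paper, a case analysis resting on three results from \cite{Gi}. The outline followed here is theirs, and so is the recursion, which is run with the value $m_1=0$ that they exclude. The simplification comes from three changes.

\begin{itemize}
\item The coordinate computations are replaced by the decomposition $\fq^{2s}=\lambda\cP^s\oplus\mu\cP^s$. After a suitable scaling of the point to be covered, only a statement about $\fq^2$ remains (Lemma \ref{three}).
\item The induction hypothesis is different: the cap avoids the directions determined by $\cP^s$ and covers all other points. One proposition then performs the inductive step, attaches the arc, and supplies the disjointness needed in odd dimension (Proposition \ref{key}).
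\item With $m_1=0$, the one exceptional point of the recursive cap is the missing origin of a punctured copy of $\cP^s$. The cap property then follows from two applications of a gluing lemma, with no classification of collinear triples.
\end{itemize}

No result from the literature is used in the proofs. Section \ref{plane} contains two lemmas on the plane. Theorem \ref{main} is proved in Section \ref{even} for $N$ even and in Section \ref{odd} for $N$ odd. Statements of \cite{DGMP} are numbered as in its arXiv version.

\section{Preliminaries on plane arcs}\label{plane}

From now on $q\ge8$ is a power of $2$. The points of $AG(m,q)$ are the vectors of $\fq^m$, and $[v]$ is the point of $PG(m-1,q)$ represented by a non-zero vector $v$. For $S\subseteq\fq^m$ put
\[
[S]=\{[v]\mid v\in S,\ v\ne0\},\qquad S+S=\{x+y\mid x,y\in S\}.
\]
Braces around singletons are omitted in cartesian products, so that $[1\times S]$ is the usual copy of $S$ in $PG(m,q)$. The line joining $[1,x]$ and $[1,y]$ meets the hyperplane at infinity in $[0,x+y]$. Thus $[S+S]$ is the set of directions of the secants of $S$.

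Fix $\theta\in\fq$ with $\theta^4\ne\theta$, which means that $\theta\ne0,1$ and $\theta^2+\theta\neq1$. Let
\[
u_1=(1,0),\qquad u_2=(1,\theta),\qquad u_3=(0,1),\qquad T=\{u_1,u_2,u_3\},
\]
so that $u_1+u_2=\theta u_3$. The parabola $\cP=\{(a,a^2)\mid a\in\fq\}$ is an additive subgroup of $\fq^2$, and
\begin{equation}\label{par}
\cP\cap T=\emptyset,\qquad [\cP]=PG(1,q)\setminus\{[u_1],[u_3]\}.
\end{equation}

The first lemma takes the place of the covering analysis in \cite[Lemma 5.4]{DGMP}. The condition on $\theta$ corresponds to the conditions $m_1\ne m_2$ and $(m_1+m_2)^3\ne1$ used there.

\begin{lemma}\label{three}
Every non-zero $v\in\fq^2$ can be written as $v=\lambda u+\mu u'$, where $u,u'\in T$ are possibly equal and $0,1,\lambda,\mu$ are pairwise distinct.
\end{lemma}

\begin{proof}
If $v=cu$ with $u\in T$, take $u'=u$, $\lambda\notin\{0,1,c,c+1\}$ and $\mu=\lambda+c$. Otherwise $v=xu_1+yu_2$ with $0,x,y$ distinct, and we are done unless $x$ or $y$ equals $1$. Since the relation $u_1+u_2=\theta u_3$ is symmetric in $u_1$ and $u_2$, we may assume $x=1$. Then
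\[
v=(1+y)u_2+\theta u_3,
\]
which has the required form unless $1+y=\theta$. In that case use
\[
v=\theta u_2+\theta u_3=\theta u_1+(\theta^2+\theta)u_3. \qedhere
\]
\end{proof}

\begin{lemma}\label{position}
Every complete $k$-arc of $PG(2,q)$ with $k<q$ is projectively equivalent to $[1\times K]$, where $K$ is a complete cap of $AG(2,q)$ and
\begin{equation}\label{pos}
[K+K]=PG(1,q),\qquad (K+K)\cap T=\emptyset,\qquad K\cap\cP=\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
One of the $q+1$ lines through a point off the arc misses the arc. Taking it as the line at infinity, we get a complete cap $K$ of $AG(2,q)$ with $[K+K]=PG(1,q)$. Affine transformations preserve these two properties.

The set $K+K$ consists of $0$ and at most $\binom k2<\binom q2$ other vectors. Choose $z\notin K+K$. The vectors that are not multiples of $z$ split into $\binom q2$ pairs $\{v,v+\theta z\}$, so one such pair misses $K+K$. After applying the linear map with $v\mapsto u_1$ and $z\mapsto u_3$, we have $(K+K)\cap T=\emptyset$.

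Finally, $\cP$ has $q>k$ cosets in $\fq^2$, so one of them misses $K$. A translation, which does not change $K+K$, gives $K\cap\cP=\emptyset$.
\end{proof}

\section{Complete caps in even dimension}\label{even}

For $s\ge1$, let $\cP^s\subset\fq^{2s}$ be the product of $s$ copies of $\cP$, and put $\cP^s_*=\cP^s\setminus\{0\}$. The next two lemmas are essentially known, and their proofs are included for completeness. The first says that $\cP^s$ defines a maximum scattered $\mathbb F_2$-linear set; the link between such sets and caps is due to \cite{BGMP}. For the second, compare \cite{PS}, \cite{Gi}, \cite[Lemma 3.3]{DGMP} and the product construction of \cite{Muk}.

\begin{lemma}\label{sum}
If $\lambda,\mu\in\fq^*$ are distinct, then $\fq^{2s}=\lambda\cP^s\oplus\mu\cP^s$ as additive groups.
\end{lemma}

\begin{proof}
It suffices to treat $s=1$. If $\lambda(a,a^2)=\mu(b,b^2)$, then $\lambda^2a^2=\mu^2b^2=\lambda\mu a^2$, so $a=0$. Hence the two subgroups meet trivially, and each has order $q$.
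\end{proof}

\begin{lemma}\label{product}
If $A$ is a cap of $AG(m,q)$, then $A\times\cP^s$ is a cap of $AG(m+2s,q)$, and it is complete if $A$ is. In particular, $\cP^s$ is a cap.
\end{lemma}

\begin{proof}
In this proof $\lambda,\mu$ denote non-zero scalars with $\lambda+\mu=1$; note that $\lambda\ne\mu$. Suppose that three points of $A\times\cP^s$ satisfy $(c,r)=\lambda(a,p)+\mu(b,p')$. Since $A$ is a cap, $a=b=c$. Also $\lambda(p+r)=\mu(p'+r)$, so $p=p'=r$ by Lemma \ref{sum}. Hence $A\times\cP^s$ is a cap.

Now let $A$ be complete, and take any point $(v,w)$. Write $v=\lambda a+\mu b$ with $a,b\in A$, taking $a=b=v$ if $v\in A$. By Lemma \ref{sum}, $w=\lambda p+\mu p'$ with $p,p'\in\cP^s$. So $(v,w)=\lambda(a,p)+\mu(b,p')$ is covered.
\end{proof}

\begin{definition}
Let $D\subseteq\fq^m$. A cap of $PG(m-1,q)$ is \emph{complete off $D$} if it is disjoint from $[D]$ and covers every point outside $[D]$.
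\end{definition}

For a set $Y$ of projective points, $0\times Y$ denotes its copy in a larger space obtained by prefixing zero coordinates. For $X\subseteq\fq^m$ and $Y\subseteq PG(m-1,q)$, put
\[
X\vee Y=[1\times X]\cup(0\times Y)\subseteq PG(m,q).
\]

\begin{lemma}\label{glue}
Let $X$ be a cap of $AG(m,q)$, and let $Y$ be a cap of $PG(m-1,q)$ disjoint from $[X+X]$. Then $X\vee Y$ is a cap. It is complete if $X$ is complete and $Y$ is complete off $X+X$.
\end{lemma}

\begin{proof}
A line through two points of $0\times Y$ has no affine point, and the points at infinity on the secants of $[1\times X]$ are exactly those of $0\times[X+X]$. Both claims follow.
\end{proof}

Define $Y_s\subset PG(2s-1,q)$ and $Z_s\subset PG(2s+1,q)$, for $s\ge1$, by
\[
Y_1=\{[u_1],[u_3]\},\qquad Z_s=[T\times\cP^s_*]\cup(0\times Y_s),\qquad Y_{s+1}=Z_s\cup\{[u_1,0]\}.
\]
The set $Y_{s+1}$ is what the formula for $K^{(2s+1)}_{m_1,m_2}$ in \cite{DGMP} gives for $m_1=0$, $m_2=\theta$. Since $|Z_1|=3q-1$ and $|Z_s|=|Z_{s-1}|+3q^s-2$, we have
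\begin{equation}\label{size}
|Z_s|=3(q^s+\dots+q)-2s+1.
\end{equation}

\begin{proposition}\label{key}
For every $s\ge1$ the following hold.
\begin{itemize}
\item[(i)] $Y_s$ is a cap, complete off $\cP^s$.
\item[(ii)] $Z_s$ is a cap, complete off $D\times\cP^s$ for every $D\subseteq\fq^2\setminus T$ with $0\in D$ and $[D]=PG(1,q)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $s=1$, (i) follows from \eqref{par}. We assume (i) for $s$, and deduce (ii) for $s$ and (i) for $s+1$. Write $P=\cP^s$ and $P_*=\cP^s_*$.

\smallskip
\emph{Step 1: if $S,E\subseteq\fq^m$ are disjoint, then $[S\times P_*]\cup(0\times Y_s)$ is disjoint from $[E\times P]$.}
If $(u,p)=\lambda(e,p')$ with $p\in P_*$ and $p'\in P$, then $\lambda=1$ by Lemma \ref{sum}, and so $u=e$. Moreover $0\times Y_s$ misses $[E\times P]$, because $Y_s$ misses $[P]$.

\smallskip
\emph{Step 2: $Y_{s+1}$ and $Z_s$ are caps.}
Since $P_*+P_*\subseteq P$, Lemmas \ref{product} and \ref{glue} show that $Y'=P_*\vee Y_s$ is a cap. The affine cap $X=\{0,\theta\}\times P$ satisfies $X+X=X$, and $Y'$ misses $[X]$ by Step 1 with $S=\{1\}$ and $E=\{0,\theta\}$. By Lemma \ref{glue} again,
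\[
X\vee Y'=[\{u_1,u_2\}\times P]\cup[u_3\times P_*]\cup(0\times Y_s)
\]
is a cap. It contains $Y_{s+1}$, which contains $Z_s$.

\smallskip
\emph{Step 3: every point $[v,w]$ with $v\in\fq^2$ and $0\ne w\in\fq^{2s}$ lies in $[0\times P]$ or is covered by $Z_s$.}
For $v=0$ this follows from (i). Let $v\ne0$. By Lemma \ref{sum} there is at most one $\rho\in\fq^*$ with $w\in\rho P$. If there is one, divide $(v,w)$ by $\rho$. We may thus assume that
\begin{equation}\label{scale}
w\notin\rho P\qquad\text{for all }\rho\ne0,1.
\end{equation}
Write $v=\lambda u+\mu u'$ as in Lemma \ref{three}, and then $w=\lambda p+\mu p'$ with $p,p'\in P$, by Lemma \ref{sum}. By \eqref{scale}, neither $p$ nor $p'$ is zero. Hence $(v,w)=\lambda(u,p)+\mu(u',p')$ is a combination of two vectors of $T\times P_*$.

\smallskip
\emph{Step 4: conclusion.}
Let $D$ be either a set as in (ii) or the parabola $\cP$. In both cases $0\in D$ and $D\cap T=\emptyset$. By Steps 1--3, $Z_s$ is a cap disjoint from $[D\times P]$, and it covers every point outside $[D\times P]$ that is not of the form $[v,0]$. A point $[v,0]$ lies in $[D\times P]$ exactly when $[v]\in[D]$. This proves (ii).

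For $D=\cP$ we have $D\times P=\cP^{s+1}$, and by \eqref{par} the points $[v,0]$ outside $[\cP^{s+1}]$ are $[u_1,0]$ and $[u_3,0]$. The first is the point added to $Z_s$ to form the cap $Y_{s+1}$. The second is covered, since $\theta(u_3,0)=(u_1,p)+(u_2,p)$ for any $p\in P_*$. This proves (i) for $s+1$.
\end{proof}

\begin{theorem}\label{thmeven}
Let $K$ be as in Lemma \ref{position}, and let $s\ge1$. Then
\[
\cX_s=(K\times\cP^s)\vee Z_s
\]
is a complete cap of $PG(2s+2,q)$ of size $kq^s+3(q^s+\dots+q)-2s+1$.
\end{theorem}

\begin{proof}
By Lemma \ref{product}, $X=K\times\cP^s$ is a complete affine cap, and $X+X=(K+K)\times\cP^s$. By \eqref{pos}, Proposition \ref{key}(ii) applies with $D=K+K$, so $Z_s$ is complete off $X+X$. Now use Lemma \ref{glue} and \eqref{size}.
\end{proof}

With $N=2s+2$, this is Theorem \ref{main} for $N$ even.

\section{Complete caps in odd dimension}\label{odd}

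As in \cite{DGMP}, the cap $\cX_s$ is now placed at infinity, and the affine part consists of two copies of $\cP^{s+1}$.

\begin{theorem}\label{thmodd}
Let $K$ be as in Lemma \ref{position}, and let $s\ge1$. Then
\[
(\{0,1\}\times\cP^{s+1})\vee\cX_s
\]
is a complete cap of $PG(2s+3,q)$ of size $2q^{s+1}+kq^s+3(q^s+\dots+q)-2s+1$.
\end{theorem}

\begin{proof}
The set $\{0,1\}$ is a complete cap of $AG(1,q)$. By Lemma \ref{product}, $X=\{0,1\}\times\cP^{s+1}$ is a complete affine cap, and $X+X=X$. Since $\cX_s$ is complete, by Lemma \ref{glue} it is enough to check that $\cX_s$ misses
\[
[X]=[1\times\cP\times\cP^s]\cup(0\times[\cP^{s+1}]).
\]
Its affine part $[1\times K\times\cP^s]$ does so because $K\cap\cP=\emptyset$. Its part at infinity does so because $Z_s\subset Y_{s+1}$, and $Y_{s+1}$ misses $[\cP^{s+1}]$ by Proposition \ref{key}(i). The size is $2q^{s+1}+|\cX_s|$.
\end{proof}

With $N=2s+3$, this completes the proof of Theorem \ref{main}.

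\end{document}
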